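\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{criterium}{Criterium}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gdim}{\operatorname{GKdim}}

\begin{document}

\title[Contragredient Lie superalgebras of finite GKdim]
{Finite GK-dimensional contragredient Lie superalgebras in positive characteristic}
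\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a contragredient Lie superalgebra with an indecomposable symmetrizable
Cartan matrix, over a field of characteristic $p>2$. We prove that $\g$ is
finite-dimensional, grows linearly, or grows exponentially, and that its real
roots determine which case occurs.

For Lie algebras and $p>3$ we drop symmetrizability and obtain a classification:
the Gelfand--Kirillov dimension is finite exactly when the matrix is the reduction
of a generalized Cartan matrix of finite or affine type. In characteristic zero
this goes back to Kac (1968).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is a field of characteristic $p>2$. A square matrix $A$,
together with a parity for each of its indices, defines a contragredient Lie
superalgebra $\g(A)$. Sorting these algebras by their growth is the problem from
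which Kac--Moody theory arose. In characteristic zero, Kac \cite{K1} found that
the contragredient Lie algebras of finite Gelfand--Kirillov dimension ($\gdim$)
come from the Cartan matrices of finite and affine type. Van de Leur \cite{vdL}
treated symmetrizable superalgebras, and Hoyt and Serganova \cite{HS} the
remaining ones.

In positive characteristic the finite-dimensional $\g(A)$ are known, by work of
Weisfeiler and Kac \cite{WK}, Skryabin \cite{Sk}, and Bouarroudj, Grozman and
Leites \cite{BGL}. To our knowledge, the next step has remained open.

\begin{problem}\label{problem}
In positive characteristic, determine when $\gdim\g(A)<\infty$.
\end{problem}

The arguments from characteristic zero do not carry over. There, a large algebra
is detected by a generator that does not act locally nilpotently, or by a free
Lie subalgebra on the multiples of an imaginary root \cite[Corollary 11.12]{K2}.
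In characteristic $p$ one always has $(\ad e_i)^{2p}e_j=0$, so the first
phenomenon never occurs and the contragredient algebras behind the second are
not free. Moreover, finitely generated graded Lie algebras of finite non-integer
$\gdim$ exist in this setting \cite{PSZ}, and they have to be ruled out.

The parallel question for Nichols algebras of diagonal type in characteristic
zero has been answered: $\gdim$ is finite if and only if the root system is
finite. This is due to Andruskiewitsch, Angiono and Heckenberger in rank two
\cite{AAH}, and to Angiono and Garc\'ia Iglesias in general \cite{AG1,AG2}.
We adapt their method to Problem \ref{problem}.

\begin{notation}
The matrix $A=(a_{ij})$ has size $\theta$ and, as is customary, $a_{ij}=0$ if and
only if $a_{ji}=0$. We write $Q=\Z^\theta$, $Q_+=\N_0^\theta$, and
$\Delta\subset Q$ for the set of roots. Real roots are defined in \S\ref{ss:roots}.
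\end{notation}

Our two main results follow. We leave aside $\theta=1$, where $\dim\g(A)<\infty$.

\begin{theorem}\label{thm:A}
Let $A$ be indecomposable and symmetrizable, with $\theta\ge2$ and arbitrary
parities. Exactly one of the following holds.
\begin{enumerate}[label=\rm{(\alph*)}]
\item There are finitely many real roots, and $\dim\g(A)<\infty$.
\item There are infinitely many real roots, and they lie in finitely many cosets
of $\Z\delta$ for some $0\neq\delta\in Q_+$. All root spaces have dimension at most
$\theta$, and $\gdim\g(A)=1$.
\item $\g(A)$ has exponential growth.
\end{enumerate}
\end{theorem}

In particular $\gdim\g(A)\in\{0,1,\infty\}$, and intermediate growth does not occur.

\begin{theorem}\label{thm:B}
Let $p>3$. Let $A$ be indecomposable, with $\theta\ge2$ and all indices even, but
not necessarily symmetrizable. The following are equivalent.
\begin{enumerate}[label=\rm{(\roman*)}]
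\item $\gdim\g(A)<\infty$.
\item $\g(A)$ does not have exponential growth.
\item Up to rescaling its rows, $A$ is the reduction modulo $p$ of a generalized
Cartan matrix of finite or affine type.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:B} is false for $p=3$, already for finite-dimensional algebras
\cite{WK}. We do not treat $p=2$, nor non-symmetrizable matrices outside
Theorem \ref{thm:B}. For superalgebras, and for $p=3$, we do not list the
matrices that satisfy condition (b) of Theorem \ref{thm:A}.

The key device of \cite[\S 2.3]{AG2} is to select roots lying on a hyperplane
and to restrict the braiding to them. This produces a new matrix, whose algebra
cannot grow faster than the original one, and the test is repeated along the
Weyl groupoid. In \cite{AG2} the hyperplane is linear and the rank goes down.
We select roots on the affine hyperplanes of constant height, and the rank goes
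up. Four suitable root vectors yield six, then fifteen, and so on, while the
degree only doubles at each stage. This is Criterium \ref{crit:four}, our
substitute for free subalgebras.

In Section \ref{sec:width} we deduce that, unless the growth is exponential, the
homogeneous components of $\g(A)$ have bounded dimension. In Section
\ref{sec:prog} we use reflections to find an infinite arithmetic progression of
roots, and a density argument to place all roots near it. This gives
Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in rank two in Section
\ref{sec:rank2}, as far as is needed, and in general in Section \ref{sec:higher}.
No classification in positive characteristic and no computer calculation is used.

\section{Preliminaries}

We put $\I=\{1,\dots,\theta\}$. The canonical basis of $Q$ is $(\alpha_i)_{i\in\I}$,
and $\hgt\gamma$ is the sum of the coordinates of $\gamma\in Q$. The parities
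extend to a homomorphism $Q\to\Z/2$, so we may speak of even and odd vectors.

\subsection{Contragredient Lie superalgebras}

Let $\widetilde\g(A)$ be the Lie superalgebra with generators $e_i,f_i,h_i$, of
degrees $\alpha_i,-\alpha_i,0$, and relations
\begin{align*}
[h_i,h_j]&=0, & [h_i,e_j]&=a_{ij}e_j, & [h_i,f_j]&=-a_{ij}f_j, & [e_i,f_j]&=\delta_{ij}h_i.
\end{align*}
Its component of degree zero $\h$ has basis $(h_i)$. By definition, $\g=\g(A)$ is
the quotient of $\widetilde\g(A)$ by the largest $Q$-graded ideal meeting $\h$
trivially. Rescaling the rows of $A$ does not change it.

Each $\gamma\in Q$ gives a linear form on $\h$ through $\alpha_j(h_i)=a_{ij}$.
This form depends only on $\gamma$ modulo $pQ$.

The set of roots is $\Delta=\{\gamma\ne0:\g_\gamma\neq0\}$. We have
$\Delta=-\Delta$ and $\Delta\subset Q_+\cup-Q_+$. The sum of the positive root
spaces is generated by the $e_i$, and
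\begin{equation}\label{eq:nosing}
x\in\g_\gamma,\quad \hgt\gamma\ge2,\quad [f_i,x]=0\ \text{ for all } i
\qquad\Longrightarrow\qquad x=0.
\end{equation}
Hence the generators indexed by $J\subset\I$ generate the contragredient algebra
of the principal submatrix $A_J$. The only multiples of $\alpha_i$ in $\Delta$ are
$\pm\alpha_i$ and possibly, when $\alpha_i$ is odd, $\pm2\alpha_i$.

Set $d(n)=\sum_{\hgt\gamma=n}\dim\g_\gamma$ and $D(n)=\sum_{|m|\le n}d(m)$. Then
$d(-n)=d(n)$, and
\[
\gdim\g=\limsup_{n}\frac{\log D(n)}{\log n}.
\]
We say that $\g$ has \emph{exponential growth} if $\liminf_n D(n)^{1/n}>1$.

Suppose that $A$ is symmetric. For $\gamma=\sum c_i\alpha_i$ put
$h_\gamma=\sum c_ih_i$ and $(\gamma|\gamma')=\gamma'(h_\gamma)\in\Bbbk$. Then $\g$
has an invariant bilinear form that is homogeneous of degree zero, pairs
$\g_\gamma$ and $\g_{-\gamma}$ non-degenerately for each root $\gamma$, and satisfies
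\begin{equation}\label{eq:form}
[x,y]=(x|y)\,h_\gamma,\qquad x\in\g_\gamma,\ y\in\g_{-\gamma}.
\end{equation}
This is \cite[Theorem 2.2]{K2}. The proof there involves no division, and it
extends to superalgebras by the sign rule \cite{vdL}. The derivations that
\cite{K2} adjoins to $\h$ do not alter the root spaces.

We call $\gamma\in Q$ \emph{isotropic} if $(\gamma|\gamma)=0$, \emph{anisotropic}
otherwise, and \emph{radical} if $(\gamma|\alpha_i)=0$ for all $i$. These notions
make sense in $Q/pQ$. If $A$ is indecomposable and $\theta\ge2$, no $\alpha_i$ is
radical.

\subsection{Root systems}\label{ss:roots}

We say that $A$ is \emph{integral} if all indices are even, $a_{ii}=2$ and
$a_{ij}\in\F_p$ for all $i,j$. Such a matrix is the reduction of a unique
generalized Cartan matrix $C$ with off-diagonal entries in $\{1-p,\dots,0\}$.
Let $W\subset\operatorname{GL}(Q)$ be the Weyl group of $C$, with generators $s_i$.

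The following reflections are well known, see \cite{BGL,AA}. We include a proof
of the form that we use.

\begin{lemma}\label{lem:refl}
Fix $i\in\I$. For $j\ne i$, the set of $l\in\Z$ with $\alpha_j+l\alpha_i\in\Delta$ is a
finite interval $\{0,\dots,m_{ij}\}$. If $\alpha_i$ is even, then
\begin{equation}\label{eq:mij}
m_{ij}=\min\{m\ge0:(m+1)(2a_{ij}+ma_{ii})=0\}.
\end{equation}
Put $\alpha_i'=-\alpha_i$ and $\alpha_j'=\alpha_j+m_{ij}\alpha_i$ for $j\neq i$. Then $\g$ is
the contragredient algebra of a matrix $A'$, with generators $e'_j$ of degrees
$\alpha_j'$. Moreover:
\begin{enumerate}[label=\rm{(\alph*)}]
\item if $A$ is symmetric, one can take $A'=\big((\alpha_j'|\alpha_l')\big)$;
\item if $A$ is integral, then $\alpha'_j=s_i\alpha_j$ and one can take $A'=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\g_{\alpha_j+l\alpha_i}$ is spanned by $v_l=(\ad e_i)^le_j$. We have
$[f_i,v_l]=\lambda_lv_{l-1}$, where up to sign
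\[
\lambda_l=\sum_{s<l}(a_{ij}+sa_{ii})\ \ (\alpha_i\text{ even}),\qquad
\lambda_l=\sum_{s<l}(-1)^s(a_{ij}+sa_{ii})\ \ (\alpha_i\text{ odd}).
\]
In both cases $\lambda_{2p}=0$. Also $[f_j,v_l]\in\g_{l\alpha_i}$. So
\eqref{eq:nosing} gives $v_{2p}=0$, and it gives \eqref{eq:mij} in the even case.

The submatrix $A_{\{i,j\}}$ is symmetrizable, so its algebra has an invariant
form. If $l\geq 1$ and $[f_i,v_l]=0$, then $v_l$ is orthogonal to
$[f_i,\g_{-\alpha_j-(l-1)\alpha_i}]=\g_{-\alpha_j-l\alpha_i}$, and thus $v_l=0$.
Hence $e_j$ can be recovered from $e_j'=v_{m_{ij}}$ by means of $\ad f_i$.

Choose $0\neq f_j'\in\g_{-\alpha_j'}$, and set $e_i'=f_i$, $f_i'=\pm e_i$. By
symmetry, $f_j$ can be recovered from $f'_j$, so the new elements generate $\g$.
For $j\ne l$ the vector $\alpha_j'-\alpha_l'$ is not a root, so $[e_j',f_l']=0$.

By \eqref{eq:form} in rank two, we can normalize so that $h_j'=[e_j',f_j']$ equals
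$h_{\alpha_j'}$ in case (a) and $h_j-a_{ji}h_i$ in case (b). In general
$h'_i=-h_i$ and $h_j'\in\Bbbk^\times h_j+\Bbbk h_i$ for $j\ne i$, so the $h_j'$ form a
basis of $\h$. Since no non-zero graded ideal of $\g$ meets $\h$ trivially, the
lemma follows with $A'=(\alpha_l'(h_j'))$.
\end{proof}

For the rest of this subsection, $A$ is symmetric or integral, so reflections
can be iterated. A \emph{base} is an ordered basis of $Q$ obtained from
$(\alpha_i)$ by finitely many reflections. Reflecting twice at the same index
gives back the original base, so any base is reached from any other. Every root
is either positive or negative with respect to a given base.

A root is \emph{real} if it is a multiple of an element of some base, and
\emph{imaginary} otherwise. The reflection at $i$ changes the sign of the
multiples of $\alpha_i$ and of no other root. We obtain:
\begin{enumerate}[label=\rm{(R\arabic*)}]
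\item A real root has a one-dimensional root space. It is a primitive vector or
twice an odd primitive vector. It is positive for some base and negative for another.
\item An imaginary root has the same sign for all bases.
\end{enumerate}
If $A$ is integral, the bases are the $(w\alpha_i)_{i}$ with $w\in W$, and $W\Delta=\Delta$.

The easy halves of our theorems are contained in the next lemma.

\begin{lemma}\label{lem:easy}
Assume that the real roots lie in finitely many cosets of $\Z\delta$, where
$\delta\in Q_+$ may be $0$. Then every imaginary root lies in $\R\delta$, and all root
spaces have dimension at most $\theta$. If there are finitely many real roots,
then $\dim\g<\infty$. Otherwise $\gdim\g=1$.
\end{lemma}

\begin{proof}
Let $\mu\notin\R\delta$ be a positive root. Choose an additive map
$\omega\colon Q\to\R$ that is injective, with $\omega(\mu)<0$, and with
$\omega(\delta)>0$ if $\delta\neq0$. Only finitely many positive real roots have
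$\omega<0$. If $\omega<0$ on an element of the base, reflecting there lowers this
number. So we reach a base on which $\omega>0$. For this base $\mu$ is negative,
hence $\mu$ is real by (R2). Taking $\delta=0$ settles the case of finitely many
real roots.

Let $\mu$ be a positive imaginary root. If $\mu-\alpha_i$ were imaginary too, then
$\mu$ would be a multiple of $\alpha_i$, which is absurd. Since
$\g_\mu=\sum_i[e_i,\g_{\mu-\alpha_i}]$, we get $\dim\g_\mu\le\theta$ from (R1).
Therefore $d(n)$ is bounded. If $\dim\g=\infty$, then also $d(n)\ge1$ for all $n$.
\end{proof}

\subsection{Tools and criteria}

Here $A$ is arbitrary. A \emph{pair of degree $\gamma$} is an element
$(x,y)\in\g_\gamma\times\g_{-\gamma}$, and its \emph{coroot} is $t=[x,y]\in\h$. It is
\emph{anisotropic} if $\gamma(t)\ne0$. When $A$ is symmetric, every anisotropic
root is the degree of an anisotropic pair, by \eqref{eq:form}.

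Two pairs $(x,y)$ and $(x',y')$ are \emph{orthogonal} if $[x,y']=0=[x',y]$. This is
automatic when the difference of their degrees is not in $\Delta\cup\{0\}$. In
particular, \emph{pairs of distinct degrees on a hyperplane $\hgt=n$ are orthogonal}.

The next lemma plays the role of the subquotients in \cite[\S 2.3]{AG2}. For
subalgebras of this kind in characteristic zero, see for instance \cite{FN}.

\begin{lemma}\label{lem:subq}
Let $(x_a,y_a)$, $1\le a\le r$, be mutually orthogonal pairs with degrees
$\gamma_a$ and coroots $t_a$. Let $A'=(\gamma_b(t_a))_{a,b}$, with the parities of
the $\gamma_a$. If $\g(A')$ has a pair of degree $(c_a)\in\Z^r$ with coroot
$\sum\lambda_ah_a$, then $\g$ has a pair of degree $\sum c_a\gamma_a$ with coroot
$\sum\lambda_at_a$.
\end{lemma}

\begin{proof}
Lift the given pair to $\widetilde\g(A')$, which does not change its coroot. Then
apply the homomorphism $\widetilde\g(A')\to\g$ sending $e_a,f_a,h_a$ to $x_a,y_a,t_a$.
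\end{proof}

\begin{lemma}\label{lem:bracket}
Keep the notation of Lemma \ref{lem:subq}. For $a<b$, the pair
$P_{ab}=([x_a,x_b],[y_b,y_a])$ has degree $\gamma_a+\gamma_b$ and coroot
\[
-\gamma_a(t_b)\,t_a-\gamma_b(t_a)\,t_b.
\]
The pairs $P_{ab}$ are mutually orthogonal.
\end{lemma}

\begin{proof}
Let $Y=[y_b,y_a]$. Let $\varepsilon=-1$ if $\gamma_a$ and $\gamma_b$ are both odd, and
$\varepsilon=1$ otherwise. Then $[x_b,Y]=-\gamma_a(t_b)y_a$ and
$[x_a,Y]=\varepsilon\gamma_b(t_a)y_b$. The coroot is
$[x_a,[x_b,Y]]-\varepsilon[x_b,[x_a,Y]]$, which has the stated value.

Now let $Y=[y_d,y_c]$ with $c\notin\{a,b\}$. Both $[x_a,Y]$ and $[x_b,Y]$ lie in
$\Bbbk y_c$, and $y_c$ commutes with $x_a$ and $x_b$. So $[[x_a,x_b],Y]=0$.
\end{proof}

\begin{criterium}\label{crit:four}
If $\g$ contains four mutually orthogonal anisotropic pairs whose degrees are
congruent modulo $pQ$, then $\g$ has exponential growth.
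\end{criterium}

\begin{proof}
Consider $r$ such pairs. After rescaling the $y_a$ we have $\gamma_b(t_a)=1$ for all
$a,b$. By Lemma \ref{lem:bracket}, the $\binom r2$ pairs $P_{ab}$ are mutually
orthogonal and have congruent degrees. They are anisotropic, because
$\gamma_a+\gamma_b$ takes the value $-4\neq0$ on $-t_a-t_b$.

We iterate, starting from $r_0=4$ pairs whose degrees satisfy $|\hgt|\le H$. After
$k$ steps we have $r_k$ pairs with $|\hgt|\le2^kH$, where $r_{k+1}=\binom{r_k}2$.
Their first components are linearly independent, as one sees by bracketing with
the second components. For $r\ge3$,
\[
\frac{\binom r2-1}{2}-\Big(\frac{r-1}2\Big)^2=\frac{r-3}4\ge0 .
\]
So $D(2^kH)\ge r_k\ge(3/2)^{2^k}$. It follows that $D(n)\ge(3/2)^{n/2H}$ for all
$n\ge H$.
\end{proof}

\begin{criterium}\label{crit:prog}
Let $\beta\equiv\gamma \pmod{pQ}$ be even roots that are degrees of anisotropic
pairs. If $\beta+\gamma\notin\Delta$, then $\beta+n(\beta-\gamma)$ is the degree of an
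anisotropic pair for every $n\ge0$.
\end{criterium}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be the given pairs, with coroots $t$ and $t'$ normalized by
$\beta(t)=\gamma(t')=2$. Note that $\beta+\gamma\ne0$, since it takes the value $4$
on $t$. So $(x,y)$ and $(y',x')$ are orthogonal. Their degrees are
$\beta,-\gamma$, their coroots are $t,-t'$, and their matrix is
$A'=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$.

By Lemma \ref{lem:refl}(b), $(n+1)\alpha_1+n\alpha_2$ is a real root of $\g(A')$. By
\eqref{eq:form}, it is the degree of a pair with coroot $(n+1)h_1+nh_2$. Lemma
\ref{lem:subq} gives a pair of degree $(n+1)\beta-n\gamma$ with coroot $(n+1)t-nt'$.
The value of this degree on this coroot is $2$.
\end{proof}

\section{Homogeneous components}\label{sec:width}

In this section $A$ is symmetric and indecomposable, and $\theta\ge2$.

\begin{proposition}\label{prop:width}
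If $\g$ does not have exponential growth, then $d(n)\le6\,\theta\,p^\theta$ for all $n\ge3$.
\end{proposition}

\begin{proof}
For $c\in Q/pQ$ and $n\geq 1$, let $V(n,c)$ be the sum of the spaces $\g_\gamma$ with
$\hgt\gamma=n$ and $\gamma\in c$. Choose dual bases of $\g_\gamma$ and $\g_{-\gamma}$ for
each of these $\gamma$. By \eqref{eq:form}, this gives $\dim V(n,c)$ mutually
orthogonal pairs, all with the same coroot $h_c$. We bound $\dim V(n,c)$ according
to the type of $c$.

\begin{step}\label{st:1}
If $c$ is anisotropic, then $\dim V(n,c)\le3$.
\end{step}

This follows from Criterium \ref{crit:four}.

\begin{step}\label{st:2}
If $c$ is isotropic but not radical, and $n\ge2$, then $\dim V(n,c)\le6$.
\end{step}

Choose $i$ with $(c|\alpha_i)\ne0$. Since $h_i=[e_i,f_i]$ acts injectively on
$V(n,c)$, the map
\[
(\ad e_i,\ad f_i)\colon V(n,c)\longrightarrow V(n+1,c+\alpha_i)\oplus V(n-1,c-\alpha_i)
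\]
is injective. If each of the two summands is zero or belongs to an anisotropic
class, Step \ref{st:1} applies.

Otherwise there are $\varepsilon=\pm1$ and an isotropic root $\gamma'$ of height
$n+\varepsilon$ in the class $c'=c+\varepsilon\alpha_i$. Note that
$(c|c')=\varepsilon(c|\alpha_i)\neq0$. Fix a pair $(x',y')$ of degree $\gamma'$ with
$(x'|y')=1$.

Let $\gamma\in c$ be a root of height $n$. Then $\gamma'-\gamma$ has height
$\varepsilon$ and is congruent to $\varepsilon\alpha_i$. So it is not a root, unless
$\gamma$ equals $\gamma_0=\gamma'-\varepsilon\alpha_i$. For $\gamma_0$, the subspaces
\[
\{x\in\g_{\gamma_0}:[x,y']=0\},\qquad\{y\in\g_{-\gamma_0}:[x',y]=0\}
\]
have codimension at most one. Hence they contain dual families of size at least
$\dim\g_{\gamma_0}-2$.

Altogether we get at least $\dim V(n,c)-2$ pairs with degree in $c$ and coroot
$h_c$ that are orthogonal to each other and to $(x',y')$. Bracket each of them with
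$(x',y')$ as in Lemma \ref{lem:bracket}. The resulting pairs are mutually
orthogonal, with degree in $c+c'$ and coroot $-(c|c')h_{c+c'}$. They are
anisotropic because $(c+c'|c+c')=2(c|c')\neq0$. Criterium \ref{crit:four} gives
$\dim V(n,c)\le5$.

\begin{step}
If $c$ is radical and $n\ge3$, then $\dim V(n,c)\le6\theta$.
\end{step}

By \eqref{eq:nosing}, $V(n,c)$ embeds in $\bigoplus_iV(n-1,c-\alpha_i)$. No class
$c-\alpha_i$ is radical, so Steps \ref{st:1} and \ref{st:2} apply.

Summing over the $p^\theta$ classes finishes the proof.
\end{proof}

\section{Progressions of roots}\label{sec:prog}

\subsection{Symmetries}

Let $A$ be symmetric or integral. A \emph{symmetry} is an automorphism
$\sigma\neq1$ of $Q$ that is congruent to the identity modulo $4p$ and preserves both
$\Delta$ and the set of bases. It has infinite order, by Minkowski's lemma. It
preserves the set of real roots, and by (R2) it preserves the sign of each
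imaginary root.

\begin{lemma}\label{lem:sigma}
Assume that $\g$ does not have exponential growth. Let $\sigma$ be a symmetry, and
let $\gamma$ be an even root with $\sigma^6\gamma\ne\gamma$. Assume that every
$\sigma^n\gamma$ is the degree of an anisotropic pair. Then there is
$k\in\{1,2,3\}$ such that, for $\beta=\sigma^k\gamma$, the vector $\beta-\gamma$ is an
imaginary root and $\beta+\gamma\notin\Delta$.
\end{lemma}

\begin{proof}
The roots $\gamma,\sigma\gamma,\sigma^2\gamma,\sigma^3\gamma$ are distinct and congruent
modulo $pQ$. By Criterium \ref{crit:four}, two of them differ by a root. So
$\eta=\sigma^k\gamma-\gamma$ is a root for some $k\in\{1,2,3\}$. Since $\eta\in4pQ$, it is
imaginary by (R1).

The consecutive differences of the sequence $(\sigma^{kn}\gamma)_{n\in\Z}$ are the roots
$\sigma^{kn}\eta$, which all have the same sign. So the heights in this sequence take
both signs. Therefore $\gamma$ is real, and so is $\beta$.

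We have $\beta+\gamma=2(\gamma+\eta/2)$, where $\gamma+\eta/2$ is an even vector. By (R1),
$\beta+\gamma$ is not a real root. Suppose that it is an imaginary root. Then
$\beta+\gamma$ and $\beta-\gamma$ each have constant sign over all bases. Hence so does
their sum $2\beta$ or their difference $2\gamma$. This contradicts (R1).
\end{proof}

\subsection{Existence of a progression}

In the rest of this section, $A$ is symmetric and indecomposable, and $\theta\geq2$.

\begin{remark}\label{rem:pm}
If $\beta,\gamma\in\Delta$ and $(\beta|\gamma)\ne0$, then $\beta+\gamma$ or $\beta-\gamma$ lies
in $\Delta\cup\{0\}$. Indeed, take a pair $(x,y)$ of degree $\gamma$ with coroot
$h_\gamma$. Since $h_\gamma$ acts invertibly on $\g_\beta$, the operators $\ad x$ and
$\ad y$ cannot both vanish on $\g_\beta$.
\end{remark}

\begin{proposition}\label{prop:exist}
Assume that $\g$ is infinite-dimensional and does not have exponential growth.
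Then there are a non-radical $\alpha\in Q$ and $0\ne\delta\in Q_+\cap pQ$ such that
$\alpha+n\delta\in\Delta$ for all $n\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:easy} there are infinitely many real roots, hence infinitely
many bases. So there are two distinct bases that are congruent, entry by entry,
modulo $4pQ$. They have the same Gram matrix and the same parities. By Lemma
\ref{lem:refl}(a), the automorphism $\sigma$ of $Q$ taking one to the other
preserves $\Delta$. Reflections are defined in terms of $\Delta$, so $\sigma$
permutes the bases. Thus $\sigma$ is a symmetry. Put $\tau=\sigma^6\ne1$.

\smallbreak\noindent
\emph{Case 1: $\tau$ moves an anisotropic root $\gamma$.}
Suppose that $\gamma$ is odd, and let $(x,y)$ be a pair of degree $\gamma$ with coroot
$h_\gamma$. Then $[[x,x],y]=-2(\gamma|\gamma)x\ne0$, so $2\gamma$ is an anisotropic root
moved by $\tau$. We may therefore assume that $\gamma$ is even.

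Lemma \ref{lem:sigma} and Criterium \ref{crit:prog} give roots $\beta+n\eta$ for all
$n\ge0$, where $\beta$ is anisotropic and $\eta\in pQ$ is a root. We take
$(\alpha,\delta)=\pm(\beta,\eta)$, with the sign that makes $\delta$ positive.

\smallbreak\noindent
\emph{Case 2: $\tau$ fixes all anisotropic roots.}
Choose $i$ with $\eta=\tau\alpha_i-\alpha_i\neq0$. Then $\alpha_i$ is isotropic. Choose
$j\neq i$ with $a_{ij}\ne0$. The roots $\alpha_j$ and $\alpha_i+\alpha_j$ are not both fixed
by $\tau$, so one of them, say $\xi$, is isotropic. It satisfies
$(\alpha_i|\xi)=a_{ij}\neq0$.

For each $n\in\Z$, the vectors $\tau^n\alpha_i\pm\xi$ are anisotropic. By Remark
\ref{rem:pm} one of them is a root, and so it is fixed by $\tau$. This means that
$\tau^n\eta=\pm(\tau\xi-\xi)$. Taking $n=0,1$ gives $\tau\eta=\pm\eta$. Since
$\tau\equiv1$ modulo $4p$, we must have $\tau\eta=\eta$.

Hence $\alpha_i+n\eta=\tau^n\alpha_i$ is a root for all $n\in\Z$. This forces
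$\eta\in Q_+\cup-Q_+$. We take $\alpha=\alpha_i$ and $\delta=\pm\eta$.
\end{proof}

\subsection{Roots modulo the progression}

\begin{proposition}\label{prop:tube}
Under the hypotheses of Proposition \ref{prop:exist}, and with $\delta$ as found
there, $\Delta$ lies in finitely many cosets of $\Z\delta$.
\end{proposition}

\begin{proof}
For $\mu\in Q$ let $N_\mu=\{n\ge0:\mu+n\delta\in\Delta\cup\{0\}\}$. Call $\mu$
\emph{dense} if $N_\mu$ has positive upper density. The vector $\alpha$ of
Proposition \ref{prop:exist} is dense. Since $\delta\in pQ$, Remark \ref{rem:pm} shows
that for every root $\gamma$,
\begin{equation}\label{eq:cover}
(\mu|\gamma)\ne0\qquad\Longrightarrow\qquad N_\mu\subset N_{\mu+\gamma}\cup N_{\mu-\gamma}.
\end{equation}

\setcounter{step}{0}
\begin{step}\label{st:gen}
The dense vectors generate $Q$.
\end{step}

Let $S$ be the subgroup that they generate, and let $J=\{i:(S|\alpha_i)\ne0\}$. The
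set $J$ is not empty, as $\alpha$ is not radical. If $i\in J$, there is a dense $\mu$
with $(\mu|\alpha_i)\neq0$. By \eqref{eq:cover} one of $\mu\pm\alpha_i$ is dense, so
$\alpha_i\in S$. It follows that $J$ contains every $j$ with $a_{ij}\ne0$. As $A$ is
indecomposable, $J=\I$ and $S=Q$.

\begin{step}\label{st:fin}
If $\mu$ is dense, the roots $\gamma$ with $(\mu|\gamma)\ne0$ lie in finitely many
cosets of $\Z\delta$.
\end{step}

Let $\epsilon>0$ be the upper density of $N_\mu$. By Proposition \ref{prop:width}
there is a constant $M$ such that, for all $H\ge1$, at most $MH$ elements of
$\Delta\cup\{0\}$ satisfy $|\hgt|\le H$.

Let $\gamma_1,\dots,\gamma_K$ be roots with $(\mu|\gamma_a)\neq0$, such that
$\gamma_a\notin\pm\gamma_b+\Z\delta$ for $a\neq b$. By \eqref{eq:cover}, for each $a$ the set
\[
\{\mu\pm\gamma_a+n\delta:0\le n\le L\}
\]
contains at least $\frac12|N_\mu\cap[0,L]|$ elements of $\Delta\cup\{0\}$. These $K$ sets
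are disjoint, and their elements satisfy $|\hgt|\le L\hgt\delta+O(1)$. Letting
$L\to\infty$ we get $K\epsilon/2\le M\hgt\delta$. So $K$ is bounded, as required.

\smallbreak
By Step \ref{st:gen}, finitely many dense vectors generate $Q$. Each non-radical
root pairs non-trivially with one of them. By Step \ref{st:fin}, the non-radical
roots lie in finitely many cosets of $\Z\delta$. Finally, by \eqref{eq:nosing}, a
positive radical root is the sum of some $\alpha_i$ and a non-radical root.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We may assume that $A$ is symmetric. The three cases exclude each other. Suppose
that (c) fails. If $\dim\g<\infty$, then (a) holds. Otherwise there are infinitely
many real roots by Lemma \ref{lem:easy}, and they lie in finitely many cosets of
$\Z\delta$ by Proposition \ref{prop:tube}. The remaining assertions of (b) follow
from Lemma \ref{lem:easy}. \qed

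\section{Lie algebras of rank 2}\label{sec:rank2}

From now on $p>3$ and all indices are even. We first show that the entries of
the matrix can be taken in the prime field.

\begin{lemma}\label{lem:rank2}
Let $\theta=2$ and $a_{12}\ne0$. If $\g$ does not have exponential growth, then $A$ is
integral after rescaling its rows.
\end{lemma}

\begin{proof}
Rescale so that $A$ is symmetric. Consider a base with Gram matrix
$\left(\begin{smallmatrix}u&w\\w&v\end{smallmatrix}\right)$, where $w\neq0$. Call its
first vertex \emph{integral} if $u\ne0$ and $2w/u\in\F_p$, and likewise for the
second. By \eqref{eq:mij}, the reflection at the first vertex behaves as follows.
\begin{itemize}[leftmargin=*]
\item If the vertex is integral, then $m_{12}\equiv-2w/u$ modulo $p$, and the Gram
matrix does not change.
\item Otherwise $m_{12}=p-1$, and $(u,w,v)$ becomes
\begin{equation}\label{eq:change}
(u,w',v')=(u,\;u-w,\;u-2w+v).
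\end{equation}
Here $w'\ne0$, and the vertex remains non-integral.
\end{itemize}

Reflecting alternately at the two vertices gives real roots $\beta_n$, $n\in\Z$,
with $\beta_0=-\alpha_2$ and $\beta_1=\alpha_1$. The sets
$\Pi_n=\{\beta_n,-\beta_{n-1}\}$ are bases, and
\[
\beta_{n+1}+\beta_{n-1}=c_n\beta_n,\qquad c_n\ge1 .
\]
Call $n$ integral if the vertex $\beta_n$ of $\Pi_n$ is integral. In that case $\Pi_n$
and $\Pi_{n+1}$ have the same Gram matrix, so $n-1$ is integral if and only if $n+1$
is. Thus, if two consecutive indices are integral, all of them are.

Suppose that the lemma fails. Then no two consecutive indices are integral. We
have $c_n=p-1\ge4$ for non-integral $n$. So $c_n=1$ implies that $n$ is integral and
that $n\pm1$ are not.

Delete from $\Z$ the indices $n$ with $c_n=1$. For a remaining index $n$, let $n^-$
and $n^+$ be its remaining neighbours. Then
\[
\beta_{n^+}+\beta_{n^-}=c_n'\beta_n,
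\]
where $c'_n$ is $c_n$ minus the number of deleted indices among $n\pm1$. For
non-integral $n$ we have $c_n'\ge p-3\ge2$. For the other remaining $n$ we have
$c_n'=c_n\ge2$.

By Theorem \ref{thm:A}, some non-zero linear form $\varphi\colon Q\to\Z$ is bounded on
the real roots. Along the remaining indices, the sequence $|\varphi(\beta_n)|$ is
bounded and convex, hence constant. The constant is not zero, since these
$\beta_n$ span $Q$. It follows that $c_n'=2$ for all remaining $n$.

Apply this to a non-integral $n$. We get $p=5$ and $c_{n-1}=c_{n+1}=1$. With
$\beta_n$ as the first vertex in \eqref{eq:change}, this says that $v=-2w$ and
$v'=-2w'$. These equations give $3u=6w$, that is, $u=2w$. But then $n$ is integral,
a contradiction.
\end{proof}

\section{Lie algebras of arbitrary rank}\label{sec:higher}

\subsection{Integral matrices}

Theorem \ref{thm:A} is not available for non-symmetrizable matrices. Instead we
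apply the two criteria along the Weyl group.

\begin{proposition}\label{prop:integral}
Let $A$ be integral and indecomposable, and let $C$ be the generalized Cartan
matrix attached to it in \S\ref{ss:roots}. If $\g$ does not have exponential
growth, then $C$ is of finite or affine type.
\end{proposition}

\begin{proof}
Assume that $C$ is not of finite type, so that $W$ is infinite. Then $W$ contains
an element $\sigma\ne1$ congruent to the identity modulo $4p$, and $\sigma$ is a
symmetry. Choose a simple root $\gamma$ with $\sigma^6\gamma\ne\gamma$.

By Lemma \ref{lem:refl}(b), every real root is the degree of an anisotropic pair.
So Lemma \ref{lem:sigma} gives a real root $\beta\equiv\gamma\pmod{pQ}$ such that
$\eta=\beta-\gamma$ is an imaginary root and $\beta+\gamma\notin\Delta$. Changing the signs
of both $\beta$ and $\gamma$ if necessary, we may assume that $\eta$ is positive. Then
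$W\eta\subset Q_+$ by (R2).

For each $w\in W$, Criterium \ref{crit:prog} applies to $w\beta$ and $w\gamma$. Hence
$w\beta+n\,w\eta$ is the degree of an anisotropic pair for every $n\ge0$.

We claim that the orbit $W\eta$ is finite. If not, there are $w_1,\dots,w_4\in W$ such
that the $w_a\beta$ are congruent modulo $pQ$ and the $w_a\eta$ are distinct. The
vectors $w_a\eta$ are positive, and their coordinates have the same greatest common
divisor. So the vectors $u_a=w_a\eta/\hgt(w_a\eta)$ are distinct. For large $H$ put
\[
\mu_a=w_a\beta+\Big\lfloor\frac{H}{\hgt(w_a\eta)}\Big\rfloor\,w_a\eta=Hu_a+O(1).
\]
For $a\ne b$, the vector $u_a-u_b$ is non-zero and has height zero. So it has
coordinates of both signs, and the same holds for $\mu_a-\mu_b$ when $H$ is large.
Anisotropic pairs of degrees $\mu_1,\dots,\mu_4$ are then mutually orthogonal. Their
degrees are congruent modulo $pQ$, because $\eta\in pQ$. This contradicts
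Criterium \ref{crit:four}, and the claim follows.

The sum $\delta$ of the elements of $W\eta$ is a non-zero vector in $Q_+$ fixed by
$W$. Thus $C\delta=0$, and $C$ is of affine type by \cite[Corollary 4.3]{K2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

It is clear that (i) implies (ii).

Assume (ii). Whenever $i\ne j$ and $a_{ij}\ne0$, Lemma \ref{lem:rank2} applies to the
subalgebra $\g(A_{\{i,j\}})$. Since every index has a neighbour, $A$ is integral after
rescaling its rows. Proposition \ref{prop:integral} gives (iii).

Assume (iii). The off-diagonal entries of a generalized Cartan matrix of finite
or affine type are at least $-4>-p$. So the given matrix is the matrix $C$ of
\S\ref{ss:roots}, and $\g(A)$ has the same real roots as $C$. These are finite in
number, or they lie in finitely many cosets of $\Z\delta$, where $\delta$ is the null
root \cite[Proposition 6.3]{K2}. By Lemma \ref{lem:easy}, $\gdim\g(A)\le1$. \qed

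\end{document}
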